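\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cs}{{$C^*$-algebra}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\cl}[1]{\langle #1 \rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[$\omega$-comparison and pure infiniteness]{The $\omega$-comparison property, pure infiniteness, and the Cuntz semigroup of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cuntz semigroup of an exact \Cs{} has the $\omega$-comparison property if and only if every positive element of the stabilization whose hereditary subalgebra has no tracial state is properly infinite. It follows that an exact \Cs{} is purely infinite if and only if it is traceless and has $\omega$-comparison, and that these two conditions characterize $\cO_\infty$-absorption among separable nuclear \Cs s. We assume nothing about the ideal lattice, and no uniform bound on the failure of comparison.

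Exactness can be dropped when $\omega$-comparison is strengthened to $1$-comparison. In particular, every traceless \Cs{} with $1$-comparison is purely infinite.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Ortega, Perera and R{\o}rdam introduced in \cite{OPR} a scale of comparability conditions for the Cuntz semigroup. It begins with $0$-comparison (almost unperforation), continues through $n$-comparison for $n=1,2,\dots$, and then reaches $\omega$-comparison. They proved that in a separable \Cs{} with $\omega$-comparison, a hereditary subalgebra is stable as soon as it has no non-zero bounded $2$-quasitrace and no non-zero unital quotient.

A unital quotient rules out stability, but it does not rule out proper infiniteness. So one may ask whether, under $\omega$-comparison, the absence of bounded quasitraces alone forces a positive element to be properly infinite. Some comparability is needed, because of R{\o}rdam's simple nuclear \Cs{} with a finite and an infinite projection, \cite{Ro}. A positive answer would give the property called (QQ) in \cite[Section~2]{OPR}: an element with a properly infinite multiple is itself properly infinite. A remark there says that (QQ) follows from $\omega$-comparison for abstract semigroups, but this is not so. The semigroup $\{0,1,\infty\}$ with $1+1=\infty$, considered by Bosa and Petzka in \cite[Example~4.13]{BP}, has $1$-comparison and fails (QQ). A proof must therefore use the algebra and not only its order structure.

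For simple \Cs s, $\omega$-comparison was analysed in \cite{BP}; there Glimm's lemma supplies all the orthogonal elements one needs. The non-simple case runs into the question of Kirchberg and R{\o}rdam, \cite[Question~9.5]{KR2}, whether weakly purely infinite \Cs s are purely infinite (see also \cite[Problem~LXXII]{STW}). Indeed, in a traceless \Cs{} with $n$-comparison, the $(n+1)$-fold direct sum of every positive element is properly infinite. That question has a positive answer in the presence of the Global Glimm Property, \cite[Proposition~4.15]{KR2}, and in topological dimension zero, by work of Elliott and Rouzbehani (see \cite{NTV}).

The closest earlier work is the recent preprint \cite{OAI}. It shows that all purely infinite \Cs s are strongly purely infinite, and that \emph{exact} weakly purely infinite \Cs s are purely infinite. The hypothesis of the second result is that one fixed amplification makes every positive element properly infinite, and this is used to produce properly infinite elements inside each hereditary subalgebra. The definition of $\omega$-comparison contains no such uniform bound.

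In this paper we answer the question above for all exact \Cs s, and we show that the answer characterizes $\omega$-comparison (Theorem~\ref{thm:main}). The algebra need not be traceless, and the element need not be full. For traceless exact \Cs s it follows that the whole scale from $0$-comparison to $\omega$-comparison collapses to pure infiniteness. Hence a separable nuclear \Cs{} absorbs $\cO_\infty$ if and only if it is traceless and has $\omega$-comparison. We also show that under $1$-comparison the answer is positive for every \Cs{}, exact or not (Theorem~\ref{thm:one}).

We do not settle the question of Kirchberg and R{\o}rdam in full. For non-exact \Cs s our results cover $1$-comparison, and $\omega$-comparison when $C^*(\mathbb F_2)$ does not occur as a subquotient of a matrix algebra. The remaining cases are left open.

Two ideas are borrowed from \cite{OAI}: that a tuple generating a non-exact algebra can be used to prevent cancellation in all quotients at once, and that such a tuple can be inserted into the graph of an operator. The splitting of hereditary subalgebras in Section~\ref{sec:main} is a quantitative form of the hereditary $2$-splitting property of Thiel and Vilalta, \cite{TV}.

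The paper is organized as follows. Section~\ref{sec:prelim} collects the facts we need about comparability and primitive ideals. In Section~\ref{sec:density} we show that the full elements of a unital properly infinite \Cs{} are dense if the algebra is exact, and also if it has $1$-comparison. In Section~\ref{sec:full} we combine density with $\omega$-comparison to show that every full positive element dominates the unit. In Section~\ref{sec:main} we pass to arbitrary positive elements and prove the main results.

\section{Comparability and full elements}\label{sec:prelim}

\noindent Ideals are closed and two-sided. For a positive element $a$ of a \Cs{} $A$ we write $\Her(a)$ and $I(a)$ for the hereditary subalgebra and the ideal that it generates, $p_a \in A^{**}$ for its support projection, and $\cl{a}$ for its class in the Cuntz semigroup $\Cu(A)$. Functional calculus is done in the unitization when necessary.

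If $a \le b$ are self-adjoint, then $a_+^3 \le a_+b_+a_+$. Hence
\begin{equation}\label{eq:mono}
a \le b \quad \Longrightarrow \quad a_+ \precsim b_+.
\end{equation}
In particular, $\|a-b\| \le \eta$ implies $(a-\delta-\eta)_+ \precsim (b-\delta)_+$.

\begin{lem}\label{lem:orth}
If $b,c \in A^+$ and $\|b^{1/2}c^{1/2}\| \le \eta$, then for all $\delta \ge 0$,
$$(b-\delta-\eta)_+ \oplus (c-\delta-\eta)_+ \precsim (b+c-\delta)_+.$$
\end{lem}

\begin{proof}
The row $z=(b^{1/2},c^{1/2})$ satisfies $zz^*=b+c$ and $\|z^*z - b\oplus c\| \le \eta$. Moreover, $(z^*z-\delta)_+$ is equivalent to $(zz^*-\delta)_+$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $J$ be an ideal in $A$, let a bar denote images in $A/J$, and let $k,c \in A^+$. Let $f \in \Her(\bar k)$ be a positive contraction with $\|f^{1/2}\bar c^{1/2}\| < \eta$. Then $f$ lifts to a positive contraction $h \in \Her(k)$ with $\|h^{1/2}c^{1/2}\|<\eta$.
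\end{lem}

\begin{proof}
Take any positive contractive lift $h_0 \in \Her(k)$, and put $h = h_0^{1/2}(1-q)^2h_0^{1/2}$, where $q$ is far out in an approximate unit for $J$.
\end{proof}

Recall that $P \mapsto \|a+P\|$ is lower semicontinuous on $\Prim(A)$, and that the sets $\{P : \|a+P\| \ge \ep\}$ are compact for $\ep>0$, \cite[3.3.2, 3.3.7]{Dix}. Compact sets need not be Hausdorff or closed. If $A$ is unital, then $\Prim(A)$ is compact, and an element $a$ is full if and only if
$$m(a) := \inf_{P \in \Prim(A)} \|a+P\| > 0.$$

\begin{lem}\label{lem:compact}
Let $K \subseteq \Prim(A)$ be compact, let $a \in A^+$, and let $J$ be an ideal. Suppose that $a \notin P$ and $J \not\subseteq P$ for all $P \in K$. Then $\Her(a) \cap J$ contains a positive contraction $d$ with $\|d+P\|=1$ for all $P \in K$.
\end{lem}

\begin{proof}
Primitive ideals are prime, so for each $P \in K$ there is $e \in J^+$ with $aea \notin P$. By compactness, some finite sum of such elements has norm bounded below on $K$. Apply a suitable continuous function to this sum.
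\end{proof}

For $x,y \in \Cu(A)$ one writes $x <_s y$ if $(k+1)x \le ky$ for some $k \ge 1$. We put $\infty y = \sup_k ky$. We call $y$ \emph{properly infinite} if $2y \le y$, or equivalently if $y = \infty y$; the zero element is included.

\begin{defi}[\cite{OPR}]
A \Cs{} $A$ has \emph{$n$-comparison} if, in $\Cu(A)$, the relations $x <_s y_j$ for $j=0,\dots,n$ imply $x \le y_0+\cdots+y_n$. It has \emph{$\omega$-comparison} if the relations $x' \ll x$ and $x <_s y_j$ for all $j \ge 0$ imply $x' \le y_0+\cdots+y_k$ for some $k$.
\end{defi}

Both properties pass to hereditary subalgebras, whose Cuntz semigroups are ideals in $\Cu(A)$. They also pass to quotients. Indeed, by \cite{CRS}, the map $\Cu(A) \to \Cu(A/J)$ is onto, and the image of $u$ is below the image of $v$ precisely when $u \le v+z$ for some $z \in \Cu(J)$. So relations $x <_s y_j$ in $\Cu(A/J)$ can be lifted: choose any lift of $x$, and then add suitable elements of $\Cu(J)$ to lifts of the $y_j$. If $x' \ll x$, then $x'$ is dominated by the image of an element way below the lift of $x$.

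A \emph{functional} on $\Cu(A)$ is a map into $[0,\infty]$ that preserves zero, addition, order, and suprema of increasing sequences. Functionals correspond to lower semicontinuous $2$-quasitraces, \cite[Proposition~4.2]{ERS}.

\begin{defi}
An element $y \in \Cu(A)$ has \emph{infinite rank} if $\lambda(y) \in \{0,\infty\}$ for every functional $\lambda$. We call $A$ \emph{traceless} if all elements of $\Cu(A)$ have infinite rank.
\end{defi}

Thus $\cl{a}$ has infinite rank if and only if $\Her(a)$ has no non-zero bounded $2$-quasitrace. When $A$ is exact, this says that $\Her(a)$ has no tracial state, by Haagerup's theorem, \cite{Ha}.

\begin{lem}\label{lem:rank}
If $y$ has infinite rank and $x \ll \infty y$, then $x <_s y$.
\end{lem}

\begin{proof}
By \cite[Proposition~2.3(ii)]{APTV}, if $\gamma<1$ and $\lambda(z) \le \gamma\lambda(y)$ for all functionals $\lambda$, then $x <_s y$ whenever $x \ll z$. Apply this with $z = \infty y$ and $\gamma = 1/2$.
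\end{proof}

\section{Density of full elements}\label{sec:density}

\noindent In this section and the next, $B$ is a non-zero unital properly infinite \Cs, and $s_1,s_2,\dots$ are isometries in $B$ with pairwise orthogonal ranges. Every full $b \in B^+$ satisfies $\cl{1} <_s \cl{b}$: we have $\cl{1} \le k\cl{b}$ for some $k$, and $(k+1)\cl{1} = \cl{1}$.

By a \emph{subquotient} we mean a quotient of a sub-\Cs. Subquotients of exact \Cs s are exact, by a theorem of Kirchberg, while the full group \Cs{} $C^*(\mathbb F_2)$ is not exact, by a theorem of Wassermann; see \cite{BO}.

\begin{prop}\label{prop:exact}
Suppose that $C^*(\mathbb F_2)$ is not a subquotient of $B$, as is the case when $B$ is exact. Then the full elements are dense in $B$.
\end{prop}

\begin{proof}
By rescaling, it suffices to find for each $x \in B$ a contraction $w$ such that $x-w$ is full.

Let $u_1,u_2$ be the canonical generators of $C^*(\mathbb F_2)$. This algebra is residually finite dimensional, \cite{Choi}, so there are representations $\pi_k \colon C^*(\mathbb F_2) \to M_{N_k}$ with $\|\pi_k(z)\| \to \|z\|$ for all $z$. Define $\iota_k \colon M_{N_k} \to B$ by $\iota_k(e_{ij}) = s_is_j^*$. This $^*$-homomorphism remains isometric in every non-zero quotient of $B$. Put
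$$w_k = s_1\,\iota_k\pi_k(u_1)\,s_1^* + s_2\,\iota_k\pi_k(u_2)\,s_2^*, \qquad x_i = s_i^*xs_i.$$

Suppose that each $x-w_k$ belongs to a proper ideal $J_k$. Then $x_i = \iota_k\pi_k(u_i)$ modulo $J_k$. For every $^*$-polynomial $f$ without constant term we get
$$\|f(x_1,x_2)\| \ge \|\pi_k(f(u_1,u_2))\| \longrightarrow \|f(u_1,u_2)\|.$$
Hence $C^*(x_1,x_2)$ maps onto $C^*(\mathbb F_2)$, contrary to the assumption.
\end{proof}

We next reach the same conclusion from $1$-comparison. The following observation is used twice. Let $x \in B$, put $y = xs_1$, and suppose that $yy^*$ is invertible. Then
$$z = s_2 - s_1y^*(yy^*)^{-1}xs_2$$
satisfies $xz=0$ and $s_2^*z=1$. Putting $w = z(z^*z)^{-1/2}$, we see that
\begin{equation}\label{eq:kernel}
\text{there is an isometry $w \in B$ with $xw=0$.}
\end{equation}

\begin{lem}\label{lem:pair}
For each $x \in B$ and $\ep>0$ there are full elements $e,f \in B^+$ with $\|p_f x p_e\| \le \ep$.
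\end{lem}

\begin{proof}
Let $\eta>0$, and let $\varphi \colon [0,\infty) \to [0,1]$ be continuous, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$. Put
$$y = xs_1, \quad k = \varphi(x^*x), \quad c = \varphi(yy^*), \quad J = I\big((\eta-yy^*)_+\big).$$
Let $P$ be a primitive ideal. If $J \not\subseteq P$, then $\|c+P\|=1$. If $J \subseteq P$, then $yy^*$ is invertible modulo $P$, so $\|k+P\|=1$ by \eqref{eq:kernel}.

No member of the closed set $\{P : \|k+P\| \le 1/2\}$ contains $J$. By Lemma~\ref{lem:compact} there is a positive contraction $d \in \Her(s_1s_1^*) \cap J$ of norm one on this set. Choose a positive contraction $q \in J$ with $\|(1-q)xd^{1/2}\| \le \sqrt{2\eta}$, and put
$$e_0 = k+d, \qquad f_0 = c+(1-q)^2.$$
Then $m(e_0) \ge 1/2$ and $m(f_0) \ge 1$.

We have $\|xk^{1/2}\| \le \sqrt{2\eta}$ and $\|c^{1/2}xd^{1/2}\| \le \|c^{1/2}y\| \le \sqrt{2\eta}$. The norm of $f_0^{1/2}xe_0^{1/2}$ equals that of the $2\times 2$ matrix
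$$\begin{pmatrix} c^{1/2} \\ 1-q \end{pmatrix} x \begin{pmatrix} k^{1/2} & d^{1/2} \end{pmatrix},$$
so it is at most $2\sqrt{2\eta}$. The elements $e = (e_0-1/4)_+$ and $f = (f_0-1/4)_+$ are full, and $p_e \le 4e_0$, $p_f \le 4f_0$. Hence $\|p_fxp_e\| \le 8\sqrt{2\eta}$, which is at most $\ep$ for small $\eta$.
\end{proof}

\begin{prop}\label{prop:one}
If $B$ has $1$-comparison, then the full elements are dense in $B$.
\end{prop}

\begin{proof}
Let $x \in B$ and $\ep>0$, and fix $0<\eta<\ep^2/16$. We shall find an isometry $v$ such that $x-\ep v^*$ is full. Put $y=xs_1$, $t_i = s_1s_i$, and
$$k = (\eta-x^*x)_+, \quad J = I\big((\eta-yy^*)_+\big), \quad J_0 = I\big((\eta/2-yy^*)_+\big).$$

We claim that there are positive contractions $d_1,d_2 \in \Her(s_1s_1^*) \cap J$ and $h_1,h_2 \in \Her(k)$ such that the elements $b_i = d_i+h_i$ satisfy
\begin{equation}\label{eq:two}
m(b_1),\, m(b_2) \ge 3/4, \qquad \|b_1^{1/2}b_2^{1/2}\| \le 1/4.
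\end{equation}
If $J_0=B$, take $d_i = t_it_i^*$ and $h_i=0$. Otherwise, let a bar denote images in $B/J_0$. By \eqref{eq:kernel} there is an isometry $w \in B/J_0$ with $\bar xw=0$. Then $ww^* \in \Her(\bar k)$. Lemma~\ref{lem:pair} gives full positive elements $e,f \in B/J_0$ with
$$\|p_f (w\bar s_1)^*\bar t_1 p_e\| < 1/16,$$
and we may take $f$ to be a contraction with $m(f)=1$. Lift $e$ to a positive element $\tilde e \in B$. After adding an element of $J_0$ obtained from Lemma~\ref{lem:compact}, we may assume that $\tilde e$ is full. The four elements are now chosen in the following order.

First, the compact set $\{P : \|(\eta-yy^*)_+ + P\| \ge \eta/2\}$ includes every $P$ with $J_0 \not\subseteq P$, and none of its members contains $J$. Choose a positive contraction $d_1 \in \Her(t_1\tilde e t_1^*) \cap J$ of norm one on this set.

Second, use Lemma~\ref{lem:lift} to lift $w\bar s_1f\bar s_1^*w^*$ to a positive contraction $h_2 \in \Her(k)$ with $\|h_2^{1/2}d_1^{1/2}\|<1/16$.

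Third, no member of the closed set $\{P : \|h_2+P\| \le 3/4\}$ contains $J_0$. Choose a positive contraction $d_2 \in \Her(t_2t_2^*) \cap J_0$ of norm one on this set. Then $m(b_2) \ge 3/4$ and $d_1d_2=0$.

Fourth, the projection $w\bar s_2\bar s_2^*w^*$ is orthogonal to $\bar b_2 = \bar h_2$. Lift it to a positive contraction $h_1 \in \Her(k)$ with $\|h_1^{1/2}b_2^{1/2}\|<1/16$.

For each $P$ we have $\|h_1+P\|=1$ if $J_0 \subseteq P$, and $\|d_1+P\|=1$ otherwise. So $m(b_1) \ge 1$. Also,
$$\|b_1^{1/2}b_2^{1/2}\|^2 \le \|d_1^{1/2}h_2^{1/2}\|^2 + \|h_1^{1/2}b_2^{1/2}\|^2 < 1/128.$$
This proves the claim.

By \eqref{eq:two} the elements $(b_i-1/2)_+$ are full. Hence $1$-comparison and Lemma~\ref{lem:orth} give
$$1 \precsim (b_1-1/2)_+ \oplus (b_2-1/2)_+ \precsim (b_1+b_2-1/4)_+.$$
So there is an isometry $v \in B$ with $vv^* \le 4(b_1+b_2)$. As $\|xh_ix^*\| \le \eta$, we get
$$xvv^*x^* \le 4x(d_1+d_2)x^* + 8\eta.$$
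The first term on the right belongs to $J$ and is at most $8yy^*$. If $J \not\subseteq P$, then some state on $B/P$ has value less than $\eta$ at $yy^*$. Therefore, for every $P$, some state on $B/P$ has value at most $16\eta<\ep^2$ at $xvv^*x^*$. If $x-\ep v^*$ belonged to $P$, then $xvv^*x^*$ would equal $\ep^2 1$ modulo $P$. Thus $x-\ep v^*$ is full.
\end{proof}

\section{Full elements under $\omega$-comparison}\label{sec:full}

\noindent Throughout this section we assume that the full elements are dense in $B$. We first show that a perturbation can be taken from a prescribed right ideal.

\begin{lem}\label{lem:perturb}
Let $h,y \in B$ be such that $h^*h+y^*y$ is full, and let $\ep>0$. Then there is $d \in B$ with $\|d\|<\ep$ such that $y+hd$ is full.
\end{lem}

\begin{proof}
Choose $r_1,\dots,r_n \in B$ with $\sum_l r_l^*(h^*h+y^*y)r_l=1$. Put $\rho = \sum_l\|r_l\|$, and fix $\theta>0$ with $\theta\rho<\ep$ and $\theta^2\rho^4\|h\|^2 \le 1/2$. Put
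$$f = \sum_{l=1}^n r_l^*h^*hr_l, \qquad f' = \max(f,1/2)^{-1}, \qquad x = -\theta^{-1}f'\sum_{l=1}^n r_l^*h^*ys_l.$$
Choose a contraction $w$ such that $x-w$ is full, and put $d = \theta\sum_l r_lws_l^*$. Then $\|d\| \le \theta\rho$.

Suppose that $y+hd \in P$ for some primitive ideal $P$, and compute modulo $P$. We have $\|y\| \le \theta\rho\|h\|$, so $\|1-f\| \le 1/2$ and $f'f=1$. Also $ys_l = -\theta hr_lw$ for each $l$. Hence $x = f'fw = w$, which contradicts the fullness of $x-w$.
\end{proof}

The next lemma improves on Lemma~\ref{lem:pair}, in that one of the two elements now lies in a given full hereditary subalgebra. This allows it to be iterated.

\begin{lem}\label{lem:soft}
Let $t \in B^+$ be full, let $x \in B$, and let $\ep>0$. Then there are full positive elements $t' \in \Her(t)$ and $e \in B$ with $\|p_{t'}xp_e\| \le \ep$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:perturb} there is $x'$ with $\|x'-x\|<\ep/2$ such that $y = tx'$ is full. Put $g = y^*y$. Apply Lemma~\ref{lem:perturb} again, now to the elements $g(1-s_1s_1^*)$ and $gs_1$, which together generate $B$ as an ideal. We obtain $d \in B$ such that $gz$ is full, where
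$$z = s_1+(1-s_1s_1^*)d.$$

We have $s_1^*z=1$ and $zs_1^*s_2=0$. So $z$ is not right invertible in any non-zero quotient of $B$. The same is then true of $gz$: where $gz$ is right invertible, the positive element $g$ is invertible, and so $z$ is right invertible. It follows that $(\eta-gzz^*g)_+$ is full for every $\eta>0$.

Put $u = tyz$. Then $x'^*u = gz$, so $u$ is full. Choose $\delta>0$ such that $t' = (uu^*-\delta)_+ \in \Her(t)$ is full, and put $e = (\eta-gzz^*g)_+$ with $\eta = \delta\ep^2/4$. Since $p_{t'} \le \delta^{-1}uu^*$,
$$\|p_{t'}x'p_e\|^2 \le \delta^{-1}\|p_e\,gzz^*g\,p_e\| \le \ep^2/4. \qedhere$$
\end{proof}

Assume from now on that $B$ also has $\omega$-comparison. Then
\begin{equation}\label{eq:omega}
\text{$b_1,b_2,\ldots \in B^+$ full} \quad \Longrightarrow \quad 1 \precsim b_1 \oplus \cdots \oplus b_k \ \text{ for some $k$.}
\end{equation}
We use this twice. The first use replaces the element $e$ above by an isometry.

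\begin{lem}\label{lem:isometry}
Let $t \in B^+$ be full, let $x_1,\dots,x_n \in B$, and let $\ep>0$. Then there are a full positive element $t' \in \Her(t)$ and an isometry $v \in B$ with $\|p_{t'}x_iv\| \le \ep$ for all $i$.
\end{lem}

\begin{proof}
Suppose first that $n=1$, and put $t_0=t$. By Lemma~\ref{lem:soft} we can successively choose full positive elements $t_j \in \Her(t_{j-1})$ and $e_j \in B$ with
$$\|p_{t_j}\,x_1s_j\,p_{e_j}\| \le 2^{-j}\ep, \qquad j \ge 1.$$
The elements $t_j$ may have no common full lower bound, but only finitely many of them are needed. By \eqref{eq:omega} there is $k$ such that $1 \precsim e$, where $e = \sum_{j=1}^k s_je_js_j^*$. So there is an isometry $v$ with $vv^* \le p_e = \sum_{j=1}^k s_jp_{e_j}s_j^*$. As $p_{t_k} \le p_{t_j}$ for $j \le k$, we get $\|p_{t_k}x_1v\| \le \ep$.

In general, suppose that $t'$ and $v$ work for $x_1,\dots,x_{n-1}$. Apply the first case to $t'$ and $x_nv$ to obtain $t''$ and $v'$. Then $t''$ and $vv'$ work for $x_1,\dots,x_n$.
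\end{proof}

\begin{prop}\label{prop:full}
Let $B$ be a unital properly infinite \Cs{} with $\omega$-comparison in which the full elements are dense. Then $1 \precsim t$ for every full $t \in B^+$.
\end{prop}

\begin{proof}
We show that there are full positive elements $b_1,c_1$ with $b_1 \oplus c_1 \precsim t$.

Choose $x_1,\dots,x_n \in t^{1/2}B$ with $\sum_i x_i^*x_i=1$. Put $\eta = 1/(2n)$, and take $t'$ and $v$ as in Lemma~\ref{lem:isometry} with $\ep = \eta/\sqrt n$. Let $c \in \Her(t')$ be a positive contraction with $m(c)=1$, and put
$$b = \sum_{i=1}^n x_ivv^*x_i^* \in \Her(t).$$
Since $\sum_i (x_iv)^*(x_iv)=1$, we have $m(b) \ge 1/n$. Also,
$$\|b^{1/2}c^{1/2}\|^2 \le \sum_{i=1}^n\|c^{1/2}x_iv\|^2 \le \eta^2.$$
Thus $b_1 = (b-\eta)_+$ and $c_1 = (c-\eta)_+$ are full, and $b_1 \oplus c_1 \precsim b+c \precsim t$ by Lemma~\ref{lem:orth}.

Repeating the argument with $c_1$ in place of $t$, and so on, we obtain full positive elements $b_1,b_2,\dots$ with $b_1 \oplus \cdots \oplus b_k \precsim t$ for all $k$. Now use \eqref{eq:omega}.
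\end{proof}

\section{Proper infiniteness and the $\omega$-comparison property}\label{sec:main}

\noindent We now turn to elements that are neither full nor of closed range. The only obstruction to splitting such an element by functional calculus lies in the quotients where its spectrum has a gap. These quotients give rise to algebras of the following kind.

\begin{defi}
A \emph{unital corner} of a \Cs{} $A$ is an algebra $p((A/J) \otimes \cK)p$, where $J$ is an ideal and $p$ is a non-zero projection. We say that $A$ has \emph{property (D)} if the full elements are dense in every properly infinite unital corner of $A$.
\end{defi}

A unital corner is isomorphic to a hereditary subalgebra of some $M_n(A/J)$, and it inherits $n$-comparison and $\omega$-comparison from $A$. By Propositions~\ref{prop:exact} and~\ref{prop:one}, all exact \Cs s and all \Cs s with $1$-comparison have property (D).

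Call an element \emph{nowhere invertible} if it is not invertible in any non-zero quotient. The next lemma says that a hereditary subalgebra can be made proper in all quotients simultaneously, at the cost of a factor two in the Cuntz semigroup.

\begin{lem}\label{lem:proper}
Let $B$ be as in Proposition~\ref{prop:full}, let $g \in B^+$, and let $\ep>0$. Then there is a nowhere invertible positive element $u \in \Her(g)$ with $(g-\ep)_+ \precsim u \oplus u$.
\end{lem}

\begin{proof}
After replacing $g$ by $\min(g/\ep,1)$, it suffices to arrange that $(g-7/8)_+ \precsim u \oplus u$.

Choose $d_0 \in B$ with $\|d_0\| \le 1/16$ such that $s_2^*gs_1+d_0$ is full, and put $h = g+s_2d_0s_1^*+s_1d_0^*s_2^*$. Then $h$ is self-adjoint, $\|h-g\| \le 1/8$, and $s_2^*(h-\mu)s_1 = s_2^*gs_1+d_0$ for all scalars $\mu$. Hence there is $\tau \in (0,1/4]$ such that $\spec(h+P)$ has diameter at least $3\tau$ for every $P \in \Prim(B)$.

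For $j \in \mathbb Z$ put
$$c_j = 1/2+j\tau, \qquad h_j = (h-c_j)_+, \qquad I_j = I(h_j).$$
Let $j(P)$ be the integer $j$ with $c_j < \max \spec(h+P) \le c_{j+1}$, and let $F$ be the finite set of all values $j(P)$. For $j=j(P)$ we have
\begin{equation}\label{eq:levels}
I_j \not\subseteq P, \quad I_{j+1} \subseteq P, \quad \|h_{j-1}+P\| \ge \tau, \quad \min\spec(h+P) < c_{j-1}.
\end{equation}
Put
$$J = I\big((9/16-h)_+\big), \qquad K = \{P : \|(5/8-h)_+ + P\| \ge 1/16\}.$$
The set $K$ is compact and includes every $P$ with $J \not\subseteq P$. By \eqref{eq:levels}, primeness, and compactness, there are $\kappa>0$ and positive elements
$$e_j \in \Her\big((c_{j-1}-h)_+\big) \cap I_j, \qquad e_j' \in \Her\big((\min(c_{j-1},5/8)-h)_+\big) \cap I_j,$$
for $j \in F$, whose sums $e = \sum_j e_j$ and $e' = \sum_j e_j'$ satisfy $\|e+P\| \ge \kappa$ for all $P$ and $\|e'+P\| \ge \kappa$ for all $P \in K$.

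For positive contractions $q_l \in I_{l+1}$ put
$$u_0 = \sum_{l \in F,\ l \ge 0} h_{l-1}(1-q_l)h_{l-1}.$$
The elements $h_{l-1}e_j$ and $h_{l-1}e_j'$ vanish when $j \le l$, and they belong to $I_{l+1}$ when $j>l$. Taking each $q_l$ far out in an approximate unit, we can therefore arrange that
\begin{equation}\label{eq:small}
\|u_0e\| < \kappa\tau^2/2, \qquad \|u_0e'\| < \kappa\tau^2/2.
\end{equation}

If $J \subseteq P$, then $h+P \ge 9/16$. So $j(P) \ge 0$, and $\|u_0+P\| \ge \tau^2$ by \eqref{eq:levels}. Thus $u' = (u_0-\tau^2/2)_+$ is full modulo $J$. If $J \ne B$, then $B/J$ satisfies the hypotheses of Proposition~\ref{prop:full}. In either case there is $r \in B$ such that $z = 1-r^*u'r$ belongs to $J$. Put
$$T = (h-5/8)_+, \qquad d = T^{1/2}|z|T^{1/2} \in J, \qquad u_1 = (u_0+d-\tau^2/2)_+.$$
Then $T \le T^{1/2}r^*u'rT^{1/2}+d$. By \eqref{eq:mono},
$$(g-7/8)_+ \precsim (T-1/8)_+ \precsim u' \oplus (d-1/8)_+ \precsim u_1 \oplus u_1.$$

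We check that $u_1$ is nowhere invertible. If $J \subseteq P$, then $d \in P$, and \eqref{eq:small} gives
$$\|(u_0+d)e+P\| < (\tau^2/2)\|e+P\|.$$
If $J \not\subseteq P$, then $P \in K$, and the same inequality holds with $e'$ in place of $e$, because $de'=0$. In both cases $\spec(u_0+d+P)$ has a point below $\tau^2/2$. So $u_1+P$ is not invertible.

Finally, put $u = g^{1/2}u_1g^{1/2} \in \Her(g)$. In a quotient where $u$ is invertible, so are $g$ and $u_1$; hence $u$ is nowhere invertible. As $u_1 \in \Her((h-1/4)_+)$ and $\|h-g\| \le 1/8$, we have $u_1^{1/2}gu_1^{1/2} \ge u_1/8$. Therefore $u_1 \precsim u$.
\end{proof}

\begin{lem}\label{lem:split}
Let $A$ have $\omega$-comparison and property (D). Let $a \in (A \otimes \cK)^+$ be such that $\cl{a}$ has infinite rank, and let $\ep>0$. Then there are orthogonal positive elements $b,c \in \Her(a)$ such that $\cl{(a-\ep)_+} \le 3\cl{b}$, the element $c$ is full in $\Her(a)$, and $\cl{c}$ has infinite rank.
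\end{lem}

\begin{proof}
By rescaling we may assume that $\ep=4$. Put
$$D = \Her(a), \qquad \ell = a(1-a)_+, \qquad g = (a-1)_+.$$
Let $J$ be the ideal of $D$ generated by $\ell$, and let a bar denote images in $B = D/J$.

Suppose that $B \ne 0$. The spectrum of $\bar a$ misses $(0,1)$, so $B$ is a unital corner of $A$ and $\bar a$ is invertible in $B$. Functionals pull back along quotient maps, so $\cl{1_B} = \cl{\bar a}$ has infinite rank. By Lemma~\ref{lem:rank} we have $2\cl{1_B} <_s \cl{1_B}$. Hence $M_k(B)$ is properly infinite for some $k$. It is again a unital corner of $A$, and $1_B$ is full in it. Proposition~\ref{prop:full} gives $k\cl{1_B} \le \cl{1_B}$. Thus $B$ itself is properly infinite.

Lemma~\ref{lem:proper} now yields a positive element $u \in \Her(g)$ such that $\bar u$ is nowhere invertible in $B$ and $(\bar g-1)_+ \precsim \bar u \oplus \bar u$. If $B=0$, take $u=0$. In either case there are $r_1,r_2 \in \Her(g)$ such that
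$$w = (g-1)_+ - r_1^*ur_1 - r_2^*ur_2$$
satisfies $\|\bar w\|<1$. So $d = (w-1)_+$ belongs to $\Her(g) \cap J$. By \eqref{eq:mono},
$$\cl{(a-3)_+} = \cl{(g-2)_+} \le 2\cl{u}+\cl{d} \le 3\cl{u+d}.$$
Choose $\delta>0$ such that $b = (u+d-\delta)_+$ satisfies $\cl{(a-4)_+} \le 3\cl{b}$, and put
$$f = (\delta-u-d)_+, \qquad c = \ell+faf \in D.$$
We have $bf=0$, and $b\ell=0$ because $b \in \Her(g)$. Hence $b \perp c$.

Let $P \in \Prim(D)$. If $J \not\subseteq P$, then $\ell \notin P$. If $J \subseteq P$, then in $D/P$ the element $a$ is invertible while $u+d$ is not, so $faf \notin P$. Thus $c$ is full in $D$.

Let $\lambda$ be a functional with $\lambda(\cl{c})<\infty$. By fullness, $\cl{(a-1/2)_+} \le n\cl{c}$ for some $n$. Therefore
$$\cl{a} \le \cl{\ell}+\cl{(a-1/2)_+} \le (n+1)\cl{c}.$$
So $\lambda(\cl{a})$ is finite, and hence zero. It follows that $\lambda(\cl{c})=0$.
\end{proof}

\begin{prop}\label{prop:main}
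Let $A$ be a \Cs{} with property (D). Then $A$ has $\omega$-comparison if and only if every element of infinite rank in $\Cu(A)$ is properly infinite.
\end{prop}

\begin{proof}
Assume that $A$ has $\omega$-comparison, and let $\cl{a}$ have infinite rank. We must show that $x \le \cl{a}$ whenever $x \ll \infty\cl{a}$. Choose $x_1,x_2$ with $x \ll x_1 \ll x_2 \ll \infty\cl{a}$.

Put $c_0=a$. Suppose that $c_{j-1}$ has been chosen such that $\cl{c_{j-1}}$ has infinite rank and $\infty\cl{c_{j-1}} = \infty\cl{a}$. Then $3x_2 \ll \infty\cl{c_{j-1}}$, so Lemma~\ref{lem:rank} gives $k$ with $3(k+1)x_2 \le k\cl{c_{j-1}}$. Hence, for some $\ep>0$,
$$3(k+1)x_1 \le k\cl{(c_{j-1}-\ep)_+}.$$
Apply Lemma~\ref{lem:split} to $c_{j-1}$ and $\ep$ to obtain orthogonal elements $b_j,c_j \in \Her(c_{j-1})$. Then $3(k+1)x_1 \le 3k\cl{b_j}$, so $x_1 <_s \cl{b_j}$. The element $c_j$ has the two properties required of $c_{j-1}$, so the construction continues.

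The elements $b_1,b_2,\dots$ are pairwise orthogonal and belong to $\Her(a)$. By $\omega$-comparison there is $n$ with
$$x \le \cl{b_1}+\cdots+\cl{b_n} \le \cl{a}.$$

The converse does not need property (D). Suppose that $x' \ll \cl{a}$ and that $\cl{a} <_s \cl{b_j}$ for all $j$. For a given $j$, write
$$a \otimes 1_{k+1} = \lim_n r_n^*(b_j \otimes 1_k)r_n,$$
where the matrices $r_n$ may be taken to have entries in $I(a)$. Choose a positive element $b_j' \in \Her(b_j) \cap I(a)$ such that $\Her(b_j')$ contains $zz^*$ for each of the countably many entries $z$ of the matrices $(b_j^{1/2} \otimes 1_k)r_n$. Then $\cl{a} <_s \cl{b_j'}$.

Put $y = \sum_j \cl{b_j'}$. A functional that vanishes at $\cl{a}$ vanishes at $y$, and every other functional is infinite at $y$. So $y$ has infinite rank, and by assumption it is properly infinite. Hence $\cl{a} \le \infty y = y$. It follows that $x'$ is dominated by a finite sum of the $\cl{b_j'}$, and so by a finite sum of the $\cl{b_j}$.
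\end{proof}

Combining Proposition~\ref{prop:main} with Propositions~\ref{prop:exact} and~\ref{prop:one}, we obtain our two main results.

\begin{theor}\label{thm:main}
The following conditions are equivalent for an exact \Cs{} $A$:
\begin{enumerate}
\item $A$ has $\omega$-comparison.
\item Every $a \in (A \otimes \cK)^+$ such that $\Her(a)$ has no tracial state is properly infinite.
\end{enumerate}
\end{theor}

\begin{theor}\label{thm:one}
Let $A$ be any \Cs{} with $1$-comparison. Then $a \in (A \otimes \cK)^+$ is properly infinite if and only if $\Her(a)$ has no non-zero bounded $2$-quasitrace.
\end{theor}

\noindent An element with a properly infinite multiple has infinite rank. So the implication that fails for abstract semigroups does hold for these \Cs s:

\begin{corol}
Let $A$ be an exact \Cs{} with $\omega$-comparison, or any \Cs{} with $1$-comparison. Then $\Cu(A)$ has property (QQ): if $nx$ is properly infinite for some $n \ge 1$, then $x$ is properly infinite.
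\end{corol}

\begin{corol}\label{cor:pi}
Consider the following conditions on a \Cs{} $A$:
\begin{enumerate}
\item $A$ is strongly purely infinite.
\item $A$ is purely infinite.
\item $A$ is traceless and has $1$-comparison.
\item $A$ is traceless and has $\omega$-comparison.
\end{enumerate}
The first three are always equivalent. All four are equivalent if $A$ is exact. If $A$ is separable and nuclear, they are equivalent to $A \cong A \otimes \cO_\infty$.
\end{corol}

\begin{proof}
By \cite[Theorems~4.16 and~4.23]{KR1}, $A$ is purely infinite if and only if every element of $\Cu(A)$ is properly infinite. In that case $A$ is traceless and has $0$-comparison. So (2) $\Rightarrow$ (3) $\Rightarrow$ (4). Theorem~\ref{thm:one} gives (3) $\Rightarrow$ (2), and Theorem~\ref{thm:main} gives (4) $\Rightarrow$ (2) for exact $A$.

The implication (1) $\Rightarrow$ (2) is \cite[Proposition~5.4]{KR2}, and its converse is \cite[Theorem~1.1]{OAI}. A separable nuclear \Cs{} is strongly purely infinite if and only if it absorbs $\cO_\infty$, by \cite{KR2} and \cite{Ki}.
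\end{proof}

\noindent Robert proved in \cite{Rob} that \Cs s of nuclear dimension at most $\omega$ have $\omega$-comparison. By Corollary~\ref{cor:pi}, every separable nuclear traceless \Cs{} of nuclear dimension at most $\omega$ therefore absorbs $\cO_\infty$.

\begin{rema}
Exactness is needed only for property (D), and for replacing quasitraces by traces. Thus Theorem~\ref{thm:main}, stated with bounded $2$-quasitraces, and the equivalence of (1)--(4) in Corollary~\ref{cor:pi} hold whenever $C^*(\mathbb F_2)$ is not a subquotient of any $M_n(A)$. Every separable \Cs{} is a subquotient of $C^*(\mathbb F_2)$. So if there is a traceless \Cs{} with $\omega$-comparison that is not purely infinite, then some matrix algebra over it has every separable \Cs{} as a subquotient. We do not know whether such an algebra exists, even among those with $2$-comparison.
\end{rema}

\end{document}
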